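# Smoothing Area Minimizing Cones by Comparison

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Gaps between Minimal Boundaries: 2.1 Classical Results; 2.2 Gaps at Regular Points
3. Star-Shaped Minimizers in $E_C$: 3.1 An Obstacle Problem; 3.2 Smoothness and Foliation; 3.3 Growth of Induced Jacobi Fields
4. Comparison with the Leaves: 4.1 Slow Separation; 4.2 Harnack Inequality and Uniqueness; 4.3 Isolated Singularities and Cylinders

## 1 Introduction

The singularities of an area minimizing hypersurface are modelled on area minimizing cones. To perturb a singularity away, one first needs to know which minimizers lie on one side of such a cone $C^n\subset\mathbb R^{n+1}$.

If $C$ is singular only at $0$, Hardt and Simon [HS] showed that each side contains exactly one minimizer up to scale, and that it is smooth. For the Simons cone these hypersurfaces go back to [BDG]. Lohkamp [L] stated this result for all minimizing cones, adding that the Jacobi fields induced on $C$ have minimal growth towards its singularities. Wang [W], who regards that proof as apparently incomplete, proved existence, smoothness and the foliation property for all cones. General uniqueness is treated as open in [W] and [CMS]. For cylinders over strictly stable, strictly minimizing cones with an isolated singularity, it is due to Edelen and Székelyhidi [ES], following Simon [S2].

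We give a short proof of the regularity and foliation statements for all cones. **We obtain the growth and uniqueness statements of [L] only under an additional hypothesis, so we fall short of the full theorem.**

A **minimal boundary** is the boundary of a perimeter minimizing open subset of $\mathbb R^{n+1}$. Let $E_C$ be one of the two components of $\mathbb R^{n+1}\setminus C$. A **smoothing** is a smooth minimal boundary $H_C=\partial F$ with $\overline F\subset E_C$, whose inner normal satisfies $x\cdot\nu>0$.

A **Jacobi field** on a minimal boundary $M$ solves $Jv:=-\Delta v-|A|^2v=0$ on $\operatorname{reg}M$. A positive Jacobi field $v$ has **minimal growth** if $v/f$ is bounded on bounded sets for every positive Jacobi field $f$. In [L] minimal growth is expressed as **$J$-vanishing**: near each singular point $x$ there is a positive supersolution $w$ with $v/w\to0$ at $x$. We will verify both properties.

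The foliation by the dilates of $H_C$ is **controlled** if every Jacobi field it induces has minimal growth. This includes fields on $C$ and on all other limits of rescaled leaves (Definition 3.3).

**Theorem (Cone Smoothing)** *Let $C^n\subset\mathbb R^{n+1}$ be any area minimizing cone.*

- **Regularity and Foliation** *There is a smoothing $H_C\subset E_C$. The hypersurfaces $tH_C$, $t>0$, foliate $E_C$. Every minimal boundary in $E_C$ has $C$ as its unique tangent cone at infinity.*
- **Uniqueness** *If the foliation is controlled, every minimal boundary $T\subset E_C$ equals $c_TH_C$ for some $c_T>0$.*
- **Minimal Growth** *The foliation is controlled, and all induced fields are $J$-vanishing, in each of the following cases.*

  *(a) For some $\theta<1$,*
  $$\int_{H_C}|A|^2f^2\le\theta\int_{H_C}|\nabla f|^2\qquad\text{for all }f\in C_c^\infty(H_C).\tag{S}$$

  *(b) $C=C'\times\mathbb R^k$ and $H_C=H_{C'}\times\mathbb R^k$ with $k\ge0$, where $C'$ is singular only at $0$ and is either strictly minimizing or not strictly stable.*

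**What Is Not Proved** In cases (a) and (b) we obtain every assertion of the theorem in [L]. Case (a) assumes no structure of the singular set. In the notation of [L], it says $\lambda^{\langle A\rangle}_{J,H_C}>0$. Outside these cases we prove neither minimal growth nor unconditional uniqueness.

Section 4.3 identifies an obstacle. For isolated singularities, the growth assertion of [L] is *equivalent* to the claim that every strictly stable minimizing cone is strictly minimizing. We know no complete proof of this claim and no counterexample. Recent work [ES], [N] keeps the two conditions as separate hypotheses.

**Outline of the Proof** As in [HS] and [W], we solve boundary value problems inside $E_C$ and rescale. Wang first constructs mean convex approximations of the link and shows that the associated Plateau solutions are smooth radial graphs. We instead use a slightly smaller cone as an obstacle. Taking unions and intersections shows that the solution is star-shaped and avoids the origin. No mean convexity and no regularity of the approximating solutions are needed.

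As in [W], smoothness comes from a Harnack inequality for $x\cdot\nu$. We need only a positive lower bound, which makes $H_C$ a local Lipschitz graph. This replaces the theorem that positive Jacobi fields diverge at singular points.

For uniqueness we measure $T$ by the leaves it meets, as in [ES]. We prove a Harnack inequality for the leaf parameter by maximizing a single function on $T$. Adding the square root of the regularity scale to that function keeps its maximum away from the singularities. The proof uses neither Martin theory nor induction over tangent cones.

## 2 Gaps between Minimal Boundaries

This chapter lists the classical results we use and draws one consequence from them. If $C$ is a hyperplane, the minimal boundaries in $E_C$ are the parallel hyperplanes and there is nothing to prove. So we assume $n\ge7$. We write $E=E_C$, and $P$ denotes perimeter. Balls without a specified center are centered at $0$.

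### 2.1 Classical Results

A minimal boundary $M=\partial F$ is always taken to be the support of the perimeter measure. Its two **sides** are $F$ and $\mathbb R^{n+1}\setminus\overline F$. We say that $N$ **lies on one side of $M$ in** a ball $B$ if $N\cap B$ is contained in one of these open sets.

**(A) Compactness and regularity** [Gi]. We have $\mathcal H^n(M\cap B_r(x))\le c(n)r^n$ and $\dim\operatorname{sing}M\le n-7$. Minimal boundaries meeting a fixed ball subconverge to a minimal boundary. The convergence holds in $L^1_{loc}$ for the sides, locally in Hausdorff distance, and smoothly with one sheet near regular points of the limit. Sets that minimize perimeter in each ball up to errors tending to zero subconverge in $L^1_{loc}$ to a perimeter minimizing set. If $e\cdot\nu\ge c>0$ near a point of $M$ for a fixed vector $e$, then $M$ is a Lipschitz graph there, and hence smooth.

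**(B) Harnack inequality** [BG]. The set $\operatorname{reg}M$ and both sides of $M$ are connected. If $f\ge0$ is superharmonic on $\operatorname{reg}M$ and $x\in M$, then
$$r^{-n}\int_{M\cap B_r(x)}f\le c(n)\inf_{\operatorname{reg}M\cap B_r(x)}f .$$
For functions defined only on the regular part see also [S1]. This applies to all nonnegative Jacobi fields.

**(C) Strict maximum principle** [S1]. If a minimal boundary lies in the closure of one side of $M$ and meets $M$, then it equals $M$.

**(D) Sobolev inequality** [MS]. With $\kappa=n/(n-2)$, we have $\|f\|_{2\kappa}^2\le c(n)\int_M|\nabla f|^2$ for $f\in C_c^\infty(\operatorname{reg}M)$.

**(E) Linearization**, cf. [S1]. Suppose $M_j,N_j\to M$, and $N_j$ lies on one side of $M_j$ in $B_{R_j}$ with $R_j\to\infty$. Over compact subsets of $\operatorname{reg}M$ both are normal graphs. Their difference has a sign and solves a linear equation converging to $Jf=0$. Divide its absolute value by the value $c_j$ at a base point. By the interior Harnack and Schauder estimates, a subsequence converges smoothly to a positive Jacobi field $f$. In particular,
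$$\operatorname{dist}(x_j,N_j)/c_j\to f(x)\qquad\text{if }M_j\ni x_j\to x\in\operatorname{reg}M,$$
and the same holds with $M_j$ and $N_j$ exchanged.

### 2.2 Gaps at Regular Points

For $x\in M$ the **regularity scale**, cf. [CN], is
$$\rho_M(x)=\sup\{r: M\cap B_r(x)\text{ is smooth and }|A|\le1/r\text{ on it}\},$$
with $\rho_M=0$ on $\operatorname{sing}M$. It is $1$-Lipschitz, unless $M$ is a hyperplane and $\rho_M\equiv\infty$.

If $M_j\to M$ and $M_j\ni x_j\to x$, then $\rho_{M_j}(x_j)$ stays away from $0$ when $x$ is regular and tends to $0$ when $x$ is singular. So (A) gives $\eta_0(n)\in(0,1)$ such that every ball $B_r(x)$ with $x\in M$ contains a point of $M$ where $\rho_M\ge\eta_0r$.

Fix $\eta\in(0,\eta_0]$, a minimal boundary $M$, called the **base**, and a **center** $z\in\mathbb R^{n+1}$. For each positive $r\ge\operatorname{dist}(z,M)$ choose a **reference point** $p_r\in M\cap\overline B_{2r}(z)$ with $\rho_M(p_r)\ge\eta r$. The **gap** to another minimal boundary $N$ is
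$$g_N(r)=\operatorname{dist}(p_r,N).$$

**Lemma 2.1** *There is $K=K(n,\eta)\ge5$ with the following property. Suppose $N$ and $N'$ each lie on one side of $M$ in $B_{Kr}(z)$. Then, for any choice of reference points:*

*(i) If $r\le r'\le2r$, then $g_N(r)$ and $g_N(r')$ agree up to a factor $K$.*

*(ii) Suppose $y\in N\cap N'\cap B_r(z)$ and $\max\{\rho_N(y),\rho_{N'}(y),\operatorname{dist}(y,M)\}\ge\eta r$. Then $g_N(r)$ and $g_{N'}(r)$ both agree with $\operatorname{dist}(y,M)$ up to a factor $K$.*

**Proof** Normalize $z=0$ and $r=1$. Take counterexamples with $K=j\to\infty$ and pass to limits. The reference points converge to regular points of the limiting base.

(i) The two gaps differ by at most $6$. Since their ratio degenerates, one of them tends to $0$. The limits of $M_j$ and $N_j$ therefore meet, and they coincide by (C). By (E) the ratio subconverges to a positive finite number, a contradiction.

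(ii) Let $y_j\to y$. If $y$ is not on the limiting base, then by (C) the other two limits are disjoint from that base. All three quantities then have positive finite limits. If $y$ is on the limiting base, all three limits coincide, and the hypothesis makes $y$ a regular point. Then (E) gives positive finite limits for the ratios. Both cases are contradictions. $\square$

## 3 Star-Shaped Minimizers in $E_C$

Sections 3.1 and 3.2 prove the first part of the Theorem using only (A), (B) and (C). Section 3.3 proves case (a) of the third part.

### 3.1 An Obstacle Problem

We use the inequality
$$P(X\cup Y)+P(X\cap Y)\le P(X)+P(Y).\tag{1}$$
Perimeters are taken in a sufficiently large ball, and inclusions are understood up to null sets. We also use the following rigidity of $E$.

**(R)** *Suppose $G\subset E$ or $G\supset E$, that $G\triangle E$ is bounded, and that $P(G)\le P(E)$. Then $G=E$.*

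Indeed, $G$ is then perimeter minimizing and $\partial G$ meets $C$, so (C) applies.

**Proposition 3.1** *There is a minimal boundary $\partial F$ with $\overline F\subset E$ and $\lambda F\subset F$ for all $\lambda\ge1$.*

**Proof** *Step 1: obstacles.* There are closed cones $Z_j\subset E\cup\{0\}$ with
$$\varepsilon_j:=\big(P(Z_j;B_1)-P(E;B_1)\big)_++\mathcal H^n\big((E\setminus Z_j)\cap S^n\big)\to0.$$
To construct them, cover $\operatorname{sing}C\cap S^n$ by finitely many balls with $\sum r_i^{n-1}$ small. Remove these balls from $E\cap S^n$. Then remove a thin collar along the remaining compact smooth part of $C\cap S^n$, and take the cone over the result.

Minimize $P(\,\cdot\,;B_2)$ among subsets of $Z_j$ that agree with $Z_j$ outside $B_1$. By BV compactness there is a minimizer $F_j$ of largest volume in $B_1$.

*Step 2: $F_j$ is star-shaped.* Let $\lambda>1$. The set $\lambda F_j$ solves the same problem with $B_\lambda$ in place of $B_1$. The union $F_j\cup\lambda F_j$ competes with $F_j$, and the intersection competes with $\lambda F_j$. By (1) the union is again a minimizer. Maximality of the volume gives $\lambda F_j\subset F_j$.

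*Step 3: $F_j$ misses a ball around $0$.* Since $Z_j\cap S^n$ is compact in $E$, there is $R$ with $(Z_j+a)\setminus E\subset B_R$ for all $|a|\le1$. Fix $\lambda>R+1$ and put $G=\lambda F_j+a$.

The set $G\cap E$ competes with $G$ in the translated obstacle problem, so $P(G)\le P(G\cap E)$. By (1) we get $P(G\cup E)\le P(E)$, and (R) gives $G\subset E$. This holds for all $|a|\le1$. A density point of $\lambda F_j$ in $B_{1/2}$ could be moved into $B_{1/2}\setminus\overline E$ by such an $a$. Hence $|\lambda F_j\cap B_{1/2}|=0$.

*Step 4: rescaling.* Since $P(F_j;B_2)\le P(Z_j;B_2)$, every subsequential limit of the $F_j$ satisfies the hypotheses of (R). So $F_j\to E$. Together with Step 3, this gives radii $r_j\to0$ for which $G_j=r_j^{-1}F_j$ satisfies
$$|G_j\cap B_1|=\tfrac12|E\cap B_1|.$$
Let $G\triangle G_j\Subset B_R$ with $R<1/r_j$. Then
$$\begin{aligned}P(G_j;B_R)&\le P(G\cap Z_j;B_R)\\&\le P(G;B_R)+P(Z_j;B_R)-P(G\cup Z_j;B_R)\\&\le P(G;B_R)+\varepsilon_jR^n .\end{aligned}$$
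For the last step, compare $E$ with the set equal to $G\cup Z_j$ in $B_R$ and to $E$ outside. Its jump on $\partial B_R$ is $(E\setminus Z_j)\cap\partial B_R$.

By (A) the $G_j$ subconverge to a perimeter minimizing set $F\subset E$ with $\lambda F\subset F$ for $\lambda\ge1$. It is neither empty nor equal to $E$. By (C), $\partial F\cap C=\emptyset$. $\square$

### 3.2 Smoothness and Foliation

**Proposition 3.2** *The boundary $H=\partial F$ is a smoothing. Every minimal boundary $T\subset E$ satisfies $\lambda T\to C$ as $\lambda\to0$. The dilates of any smoothing foliate $E$.*

**Proof** The function $u=x\cdot\nu$ is a Jacobi field, and $u\ge0$ by star-shapedness. If $u\equiv0$, then $F$ is a cone and $0\in H$, which is false. So by (B), near any $x_0\in H$ we have $u\ge c>0$ on $\operatorname{reg}H$. In a smaller neighborhood $x_0\cdot\nu\ge c/2$. By (A), $H$ is smooth at $x_0$, and $u(x_0)>0$.

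Every subsequential limit of $\lambda T$ lies in $\overline E$ and contains $0$. By (C) it equals $C$.

For any smoothing $\partial F$ it follows that each $x\in E$ belongs to $\lambda F$ for small $\lambda$. Thus every ray in $E$ starts outside $\overline F$ and ends in $F$. Since $u>0$, each crossing is transversal and leads into $F$, so there is exactly one. Hence $(t,x)\mapsto tx$ is a diffeomorphism from $(0,\infty)\times\partial F$ onto $E$. $\square$

From now on $H=\partial F$ is any smoothing and $u=x\cdot\nu$. The **leaves** are $H_t=tH$ for $t>0$, together with $H_0=C$. We define $\tau:E\to(0,\infty)$ by $\tau=t$ on $H_t$.

### 3.3 Growth of Induced Jacobi Fields

**Definition 3.3** Let $\Phi_j(x)=(x-z_j)/r_j$ be any rescalings, and let $s_j\ne t_j$ be nonnegative. Suppose $\Phi_j(H_{s_j})$ and $\Phi_j(H_{t_j})$ converge to the same minimal boundary $M$. A positive Jacobi field on $M$ obtained from this pair by (E) is **induced by the foliation**.

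The fields on $C$ considered in [L] correspond to $\Phi_j=\mathrm{id}$, $s_j=0$ and $t_j\to0$.

**Proposition 3.4** *If (S) holds, every induced field $v$ has minimal growth and is $J$-vanishing.*

**Proof** Inequality (S) is invariant under rescaling and passes to the regular part of any limit. On such a hypersurface, let $f$ be a positive Jacobi field and let $\varphi$ be Lipschitz with compact support in the regular part. Integration by parts gives
$$\int|\nabla(f\varphi)|^2-|A|^2f^2\varphi^2=\int f^2|\nabla\varphi|^2.$$
With (S) and (D) we obtain
$$\|f\varphi\|_{2\kappa}^2+\int|\nabla(f\varphi)|^2\le c\int f^2|\nabla\varphi|^2.\tag{2}$$

*Step 1: an estimate on the leaves.* Let $L$ be a translated and dilated copy of $H$ that meets $B_R$, and let $f$ be a positive Jacobi field on $L$. Take a cutoff function $\chi$ for $B_R\subset B_{2R}$. Put $\varphi=\chi^{(n+2)/2}$ and $X=\int f^2\chi^n$. Hölder's inequality and (2) give
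$$X\le\|f\varphi\|_{2\kappa}^{\frac{2n}{n+2}}\Big(\int_{B_{2R}}f\Big)^{\frac4{n+2}}\le c(R)\,X^{\frac n{n+2}}\Big(\int_{B_{2R}}f\Big)^{\frac4{n+2}}.$$
So $X\le c(R)(\int_{B_{2R}}f)^2$. By (2) and (B),
$$\|f\|_{W^{1,2}(L\cap B_R)}\le c(R)\inf_{L\cap B_R}f.\tag{3}$$

*Step 2: $v$ has finite energy.* Let $v$ be induced on $M$, say with $s_j<t_j$. The sides of the leaves are nested. Hence the intermediate leaves $\Phi_j(H_t)$, $s_j\le t\le t_j$, converge to $M$ uniformly in $t$.

Fix an open set $\Omega\Subset\operatorname{reg}M\cap B_R$ containing the base point $x_0$. Over $\Omega$ these leaves are graphs of functions $h_{j,t}$ tending to $0$ in $C^2$. For a suitable orientation, $\partial_th_{j,t}$ is the positive Jacobi field $u/r_j$ of the leaf, times a factor tending to $1$ in $C^1$. For large $j$, (3) therefore gives
$$\|\partial_th_{j,t}\|_{W^{1,2}(\Omega)}\le2c(R)\,\partial_th_{j,t}(x_0).$$
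Integrate in $t$, normalize at $x_0$, and let $j\to\infty$. This yields $\|v\|_{W^{1,2}(\Omega)}\le2c(R)v(x_0)$. Since $\Omega$ is arbitrary, $v\in W^{1,2}(\operatorname{reg}M\cap B_R)$.

*Step 3: cutting off the singular set.* Since $\mathcal H^{n-2}(\operatorname{sing}M)=0$, there are Lipschitz functions $0\le\zeta_i^0\le1$ that vanish near $\operatorname{sing}M\cap\overline B_R$, tend to $1$ a.e., and satisfy $\int|\nabla\zeta_i^0|^2\le i^{-3}$. Set $\zeta_i=\zeta_i^0\min\{1,(2-v/i)_+\}$. Then $\zeta_i\to1$ a.e., and
$$\int_{B_R}v^2|\nabla\zeta_i|^2\le\frac8i+8\int_{B_R\cap\{v>i\}}|\nabla v|^2\to0.\tag{4}$$

*Step 4: minimal growth.* Let $f$ be a positive Jacobi field on $M$, and put $d\mu=v^2d\mathcal H^n$. Since $\operatorname{div}(v^2\nabla(f/v))=0$, the function $q=(1-\ell f/v)_+$ is a bounded subsolution of this equation for each $\ell>0$. So is $q^b$ for $b\ge1$. Testing with $q^b\varphi^2$ and using (2), we get
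$$\|vq^b\varphi\|_{2\kappa}^2\le c\int q^{2b}|\nabla\varphi|^2d\mu .$$
Replacing $\varphi$ by $\varphi\zeta_i$ and using (4) extends this to all Lipschitz $\varphi$ supported in $B_R$. By (B), $v$ has a positive lower bound on $B_R$. So the left side dominates a fixed multiple of $\|q^b\varphi\|^2_{L^{2\kappa}(\mu)}$. Moser iteration with $b=1,\kappa,\kappa^2,\dots$ gives
$$\sup_{B_{R/2}}q\le c\,\|q\|_{L^2(B_R,\mu)},$$
where $c$ does not depend on $\ell$. Since $\mu(B_R)<\infty$, the right side tends to $0$ as $\ell\to\infty$. Hence $v\le2\ell f$ on $B_{R/2}$ for some $\ell$.

*Step 5: $J$-vanishing.* We follow the classical construction of an Evans potential. Let $\mathcal D$ be the completion of $C_c^\infty(\operatorname{reg}M)$ in the norm $\|\nabla\varphi\|_{L^2(\mu)}$. By (2) it is a space of functions.

Multiply a cutoff function for $B_l\subset B_{2l}$ by $1-\zeta_i$, with $R=2l$ and $i$ large. By (4) this gives a nonnegative $\varphi_l\in\mathcal D$ of norm at most $2^{-l}$, equal to $1$ near $\operatorname{sing}M\cap B_l$. The element $h_l$ of least norm in $\{h\in\mathcal D:h\ge\varphi_l\}$ satisfies $\operatorname{div}(v^2\nabla h_l)\le0$. Thus $w=v(1+\sum_lh_l)$ is a positive weak supersolution of $J$, and $v/w\to0$ at every singular point. $\square$

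## 4 Comparison with the Leaves

We now prove uniqueness, and then examine its hypothesis for cylinders. In Sections 4.1 and 4.2 the foliation is assumed to be controlled.

Fix $p\in\operatorname{reg}C$ with $|p|=1/4$. Choose $\eta<\min\{\eta_0,\rho_C(p)/2\}$, and let $K$ be given by Lemma 2.1. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $H$, $p$ and $\eta$.

### 4.1 Slow Separation

A minimal boundary cannot move away from a leaf much faster than another leaf does.

**Lemma 4.1** *Let the base $M$ be a leaf, let $M'$ be a different leaf, and let $N$ be a minimal boundary. Suppose all three meet $\overline B_r(z)$. If $R\ge r$ and $N$ lies on one side of $M$ in $B_{KR}(z)$, then*
$$\frac{g_N(R)}{g_{M'}(R)}\lesssim\Big(\frac Rr\Big)^{1/8}\frac{g_N(r)}{g_{M'}(r)}.$$

**Proof** By Lemma 2.1(i) we may assume $R=2^mr$, and the numbers
$$a_k=\log_2\frac{g_N(2^kr)}{g_{M'}(2^kr)}-\frac k8,\qquad0\le k\le m,$$
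have uniformly bounded increments. Suppose $a_m-a_0\to\infty$ along a sequence of examples. Let $k$ be the first index with $a_k\ge(a_0+a_m)/2$. Then $k\to\infty$ and $m-k\to\infty$, and $a_{k-i}\le a_k$ for $0\le i\le k$.

Rescale $B_{2^kr}(z)$ to $B_1$. The three limits contain $0$, so they coincide by (C). For each $i$, the reference points at radius $2^{k-i}r$ subconverge to a regular point $q_i\in\overline B_2$.

Apply (E) to the pairs $(M,N)$ and $(M,M')$, normalizing at $q_0$. We obtain a positive Jacobi field $f$ and an induced field $v$ with $f(q_i)/v(q_i)\le2^{-i/8}$ for all $i$. This contradicts the minimal growth of $v$. $\square$

### 4.2 Harnack Inequality and Uniqueness

Let $\nu_C$ point into $E$, and choose $t_*>0$ small. For $0\le t\le t_*$, the leaf $H_t$ is a small graph over $C$ near $p$. It crosses the normal line there at a point
$$x_t=p+\gamma(t)\nu_C(p),\qquad |x_t|\le\tfrac12,\qquad\rho_{H_t}(x_t)\ge\eta .$$
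The function $\gamma$ is continuous and $\gamma(0)=0$. For the base $H_s$ and any center in $B_{1/2}$, we use $x_s$ as the reference point at radius $1$. Then
$$g_{H_t}(1)\approx|\gamma(t)-\gamma(s)|\qquad(0\le s,t\le t_*).\tag{5}$$

At $t\xi$ with $\xi\in H$ we have $\nabla\tau=\nu(\xi)/u(\xi)$. Differentiating $\tau(x_t)=t$ therefore gives $\gamma'(t)\approx u(\xi_t)>0$, where $\xi_t=x_t/t$.

For $0<s\le t$ we have $\rho_H(\xi_s)\ge\eta/s$ and $\xi_t\in B_{2/s}(\xi_s)$. The interior Harnack inequality and (B) give
$$u(\xi_s)\lesssim s^n\int_{H\cap B_{2/s}(\xi_s)}u\lesssim u(\xi_t).$$
Hence
$$\gamma'(s)\lesssim\gamma'(t)\qquad(0<s\le t\le t_*).\tag{6}$$
Define $t_1$ by $\gamma(t_1)=e^{-3}\gamma(t_*)$.

**Proposition 4.2** *Let $T\subset E$ be a minimal boundary and let $a\ge0$. Suppose $\tau>a$ on $T$, and $\tau\le t_1$ on $T\cap\overline B_{1/2}$. Then*
$$\gamma(\tau(x))-\gamma(a)\lesssim\gamma(\tau(x'))-\gamma(a)\qquad\text{for all }x,x'\in T\cap B_{1/4}.$$

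**Proof** Assume $T\cap B_{1/4}\neq\emptyset$ and fix a sign. Define
$$w=\pm\log\big(\gamma\circ\tau-\gamma(a)\big),\qquad\beta(x)=\big(\tfrac12-|x|\big)^{-1},$$
$$\rho(x)=\min\big\{1,\max\{\rho_T(x),\rho_{H_{\tau(x)}}(x)\}\big\}.$$
The function $w$ is constant on each leaf. The function $\rho$ is continuous and positive on $T$, even at singular points, because the leaves in $E$ are smooth. Therefore
$$w+\sqrt\rho-\beta$$
attains its maximum over $T\cap B_{1/2}$ at some point $z$. We use $z$ as the center. Write $\rho_0=\rho(z)$ and $\beta_0=\beta(z)\ge2$, and let $M'$ be the leaf through $z$. We first show that
$$\rho_0\gtrsim\beta_0^{-8}.\tag{7}$$

*Step 1: a leaf that bounds $T$ near $z$.* Put $r_1=\sqrt{\rho_0}/(K\beta_0^2)$. If $r_1\le\rho_0$, then (7) holds. So assume $\rho_0<r_1$.

Since $Kr_1\le1/(2\beta_0)$, the ball $B_{Kr_1}(z)$ lies in $B_{1/2}$, and on it $\beta\le\beta_0+2\sqrt{\rho_0}$. By maximality,
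$$w+\sqrt\rho\le w_1:=w(z)+3\sqrt{\rho_0}\qquad\text{on }T\cap B_{Kr_1}(z).\tag{8}$$
Take as base the leaf $M$ on which $w=w_1$. By the choice of $t_1$, it exists and has parameter at most $t_*$. By (8), $T$ lies on one side of $M$ in $B_{Kr_1}(z)$.

*Step 2: a lower bound for a ratio of gaps.* Choose $y\in T\cap B_{r_1}(z)$ with $\rho_T(y)\ge\eta r_1$, and let $M''$ be the leaf through $y$. By (8),
$$w_1-w(y)\ge\sqrt{\eta r_1},\qquad\text{while}\qquad w_1-w(z)=3\sqrt{\rho_0}\le3.$$
Hence (5) gives
$$\frac{g_{M''}(1)}{g_{M'}(1)}\approx\frac{|1-e^{\mp(w_1-w(y))}|}{|1-e^{\mp(w_1-w(z))}|}\gtrsim\sqrt{\frac{r_1}{\rho_0}}\approx\rho_0^{-1/4}\beta_0^{-1}.\tag{9}$$

*Step 3: an upper bound for the same ratio.* Put $d=\operatorname{dist}(z,M)\le1$ and $r_2=\max\{d,r_1\}$. We claim that
$$g_{M''}(r_2)\lesssim(r_2/\rho_0)^{1/8}g_{M'}(r_2).\tag{10}$$

If $d>r_1$, then $g_{M''}(d)\le3d$, since $y\in M''$. Also $g_{M'}(d)\approx d$, by Lemma 2.1(ii) at the point $z$ with $N=N'=M'$. This gives (10).

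If $d\le r_1$, put $r_0=\max\{d,\rho_0\}\le r_1$. Applying Lemma 2.1(ii) at $z$ and at $y$ gives
$$g_T(r_0)\approx g_{M'}(r_0),\qquad g_T(r_1)\approx g_{M''}(r_1).$$
Lemma 4.1 for $N=T$, between the radii $r_0$ and $r_1$, now gives (10).

Apply Lemma 4.1 once more, for $N=M''$ between the radii $r_2$ and $1$. With (10) we obtain
$$g_{M''}(1)/g_{M'}(1)\lesssim\rho_0^{-1/8}.$$
Comparison with (9) proves (7).

*Step 4: the value at the maximum.* Now take $H_a$ as the base. Both $T$ and $M'$ lie on one side of it everywhere. Let $r=\max\{\operatorname{dist}(z,H_a),\rho_0\}\le1$. Lemma 2.1(ii) gives $g_T(r)\approx g_{M'}(r)$.

Apply Lemma 2.1(i) at most $1+\log_2(1/\rho_0)$ times and use (7). This gives
$$\big|\log g_{M'}(1)-\log g_T(1)\big|\le c+c\log\beta_0 .$$
The number $g:=g_T(1)=\operatorname{dist}(x_a,T)$ depends neither on $z$ nor on the sign. By (5), $g_{M'}(1)\approx\gamma(\tau(z))-\gamma(a)$. Hence $w(z)\le\pm\log g+c+c\log\beta_0$.

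For $x\in T\cap B_{1/4}$ we have $\beta(x)\le4$. So maximality gives
$$w(x)\le w(z)+5-\beta_0\le\pm\log g+c'.$$
Using both signs, we conclude that $\gamma\circ\tau-\gamma(a)\approx g$ on $T\cap B_{1/4}$. $\square$

**Proof of Uniqueness** Let $T\subset E$ be a minimal boundary and put $a=\inf_T\tau\ge0$. If the infimum is attained, then $T=H_a$ by (C).

Suppose it is not attained. Take $x,x'\in T$ with $t:=\tau(x)>t':=\tau(x')$. The set $\{\tau\ge t_1\}\cap\overline B_{1/2}$ is compact in $E$, and $\lambda T\to C$. So for small $\lambda$, Proposition 4.2 applies to $\lambda T$, the level $\lambda a$, and the points $\lambda x,\lambda x'$. Together with (6) it gives
$$\lambda(t-t')\gamma'(\lambda t')\lesssim\gamma(\lambda t)-\gamma(\lambda a)\lesssim\gamma(\lambda t')-\gamma(\lambda a)\lesssim\lambda(t'-a)\gamma'(\lambda t').$$
Thus $t-t'\lesssim t'-a$. Keep $x$ fixed and let $t'\to a$. Then $t=a$, a contradiction. $\square$

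### 4.3 Isolated Singularities and Cylinders

Let $C=C'\times\mathbb R^k$, where $C'\subset\mathbb R^{m+1}$ is singular only at $0$. Let $H=H'\times\mathbb R^k$, where $H'$ is the Hardt–Simon leaf of $C'$. We use polar coordinates $(r,\omega)$ on $C'$ and the variable $y\in\mathbb R^k$.

Let $\psi>0$ and $\mu_1$ be the first eigenfunction and eigenvalue of $-\Delta-|A|^2$ on the link of $C'$, and set
$$\alpha_\pm=-\tfrac{m-2}2\pm\sqrt{\big(\tfrac{m-2}2\big)^2+\mu_1}.$$
The cone $C'$ is **strictly stable** if $\alpha_-<\alpha_+$. In that case we use two facts from [HS, (1.9) and Theorem 3.2]; see also [N, Section 2].

- Near infinity, $H'$ is the graph of $c\,r^\alpha\psi+O(r^{\alpha-\delta})$ with $c,\delta>0$ and corresponding derivative bounds. Here either $\alpha=\alpha_+$ (**slow decay**) or $\alpha=\alpha_-$ (**fast decay**).
- $C'$ is **strictly minimizing** if and only if the decay is slow on both sides.

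**Proposition 4.3**

*(i) If $\alpha_-=\alpha_+$, all induced fields have minimal growth and are $J$-vanishing.*

*(ii) If $\alpha_-<\alpha_+$ and the decay is slow, then (S) holds.*

*(iii) If $\alpha_-<\alpha_+$, the decay is fast and $k=0$, then the field induced on $C$ by $tH\to C$ does not have minimal growth and is not $J$-vanishing at $0$.*

**Proof** (i) Write $\alpha=\alpha_\pm$. On a smooth limit there is nothing to prove. Since $\rho_{H'}(x)\ge c(1+|x|)$, every singular limit of rescaled leaves is a translate of $C$.

For a positive Jacobi field $f$ on $C$, put
$$\bar f(r,y)=r^{-\alpha}\int f(r\omega,y)\psi(\omega)\,d\omega.$$
By the interior Harnack inequality, $f$ is comparable to $\bar f\,r^\alpha\psi$. Moreover $(\partial_r^2+r^{-1}\partial_r+\Delta_y)\bar f=0$. So $\bar f$ is a positive harmonic function on $(\mathbb R^2\setminus\{0\})\times\mathbb R^k$. It extends superharmonically across the polar set $\{r=0\}$, and therefore has a positive lower bound on bounded sets.

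An induced field $v$ does not depend on $y$. Hence $\bar v=c_1+c_2\log r$, and positivity forces $c_2=0$. Thus $v$ is comparable to $r^\alpha\psi$ and has minimal growth. The solution $r^\alpha\psi\log(1/r)$ on $\{r<1\}$ shows that $v$ is $J$-vanishing.

(ii) By Fubini's theorem it suffices to treat $H'$. Write $Q(f)=\int_{H'}|\nabla f|^2-|A|^2f^2$. Transplant $b=r^{-(m-2)/2}\psi$ to the end of $H'$. Strict stability gives $Jb\ge cr^{-2}b$ for $r\ge R$, with $c>0$ and $R$ large. Slow decay gives $u\approx r^{\alpha_+}$, so $b/u\to0$ at infinity.

Choose $\Lambda$ with $\Lambda b>u$ on $\{r=R\}$. The function $\min\{u,\Lambda b\}$, extended inwards by $u$, is a positive supersolution. It equals $\Lambda b$ beyond some radius $R'$. Hence
$$Q(f)\ge c\int_{\{r>R'\}}r^{-2}f^2.$$
We also have $Q(f)=\int u^2|\nabla(f/u)|^2$. The Poincaré inequality on a large compact connected piece of $H'$ then gives $Q(f)\ge c'\int_{H'}|x|^{-2}f^2$. Since $|x||A|$ is bounded, (S) follows.

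(iii) The induced field is a multiple of $v=r^{\alpha_-}\psi$. Its quotient by the positive Jacobi field $r^{\alpha_+}\psi$ is unbounded near $0$.

Let $w$ be a positive supersolution near $0$. Then $r^{-\alpha_+}\int w\psi\,d\omega$ is a positive concave function of $\sigma=r^{\alpha_--\alpha_+}$. So it is $O(\sigma)$ as $\sigma\to\infty$. This means $\int w\psi\,d\omega=O(r^{\alpha_-})$ as $r\to0$, which excludes $v/w\to0$. $\square$

Parts (i) and (ii), together with Proposition 3.4, prove case (b). This completes the proof of the Theorem stated in the Introduction.

For isolated singularities, Proposition 4.3 shows that the growth assertion of [L] fails exactly when $C$ is strictly stable and $H$ has fast decay. This is the equivalence announced in the Introduction. In [L, Section 4.1], that assertion is deduced from the version of [L, Proposition 2.8] for tangent cones at infinity, which is stated there without a separate proof. A complete argument would have to rule out fast decay, and we have not been able to do so.
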